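\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of ergodicity for the open KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parekh's ergodicity theorems for the open KPZ equation on $[0,1]$, for all boundary parameters. The main observation is that the linear interpolation in time between two solutions of the stochastic heat equation solves the same equation with a bounded, adapted shift of the noise. Girsanov's theorem then gives the strong Feller property and the equivalence of all transition probabilities. Unique ergodicity, full support and uniform exponential mixing follow in a few lines. The argument uses no regularity structures, no negative moments and no random polymer measure.
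\end{abstract}

\maketitle

\section{Introduction}

Fix $A,B\in\R$, write $I=[0,1]$, and let $\xi$ be a space-time white noise on $\R\times I$. The open KPZ equation is
\begin{equation}\label{kpz}
\partial_t h=\partial_x^2h+(\partial_xh)^2+\xi,\qquad \partial_xh(t,0)=A+\tfrac12,\qquad \partial_xh(t,1)=B-\tfrac12 .
\end{equation}
We understand it in the Hopf--Cole sense \cite{CS18,Par19}. That is, $h=\log z$, where $z$ is the mild It\^o solution of the stochastic heat equation (SHE) with Robin boundary conditions,
\begin{equation}\label{she}
\partial_tz=\partial_x^2z+z\xi,\qquad \partial_xz(t,0)=Az(t,0),\qquad \partial_xz(t,1)=Bz(t,1).
\end{equation}

Corwin and Knizel \cite{CK24} constructed invariant measures for $h$ modulo constants. Knizel and Matetski \cite{KM22} proved the strong Feller property on H\"older spaces, by combining the method of Hairer and Mattingly \cite{HM18} with regularity structures on domains with boundary \cite{GH19}. They deduced uniqueness for a range of parameters. Building on their theorem, Parekh \cite{Par22} proved uniqueness and exponential mixing for all $A,B$. The invariant measure has since been identified for all parameters by Dunlap, Gu and Rosati \cite{DGR25}, and again by Schmid and Yang \cite{SY26}. Both papers refer to \cite{KM22,Par22} for uniqueness. Our purpose is to prove the results of \cite{Par22} directly from \eqref{she}.

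We use the state space of \cite{Par22}. Let $\X$ be the compact space of probability measures on $I$. Equip it with any metric $d$ that induces the weak topology and satisfies $d(\phi,\psi)\le\|\phi-\psi\|_{TV}$. Here $\|\gamma\|_{TV}=\sup_{|F|\le1}|\int F\,d\gamma|$. For a finite nonzero measure $\mu\geq 0$ put $[\mu]=\mu/\mu(I)$, and identify a function $f$ with the measure $f(x)dx$. A height function $h$ modulo constants is then the point $[e^h]\in\X$. If $z$ solves \eqref{she} with initial condition $\phi\in\X$, we write $X_t^\phi=[z(t,\cdot)]$ and denote the law of $X_t^\phi$ by $\fP_t(\phi,\cdot)$. The Markov operator of the equation is $\fP=\fP_1$.

The following three statements contain Theorems 1.1, 1.2 and 1.3 of \cite{Par22}, respectively.

\begin{thm}[Unique ergodicity]\label{main}
For every $t>0$ the operator $\fP_t$ is defined on all of $\X$, and $\phi\mapsto\fP_t(\phi,\cdot)$ is continuous in total variation. In particular $\fP_t$ is strong Feller. The operator $\fP$ has exactly one invariant probability measure $\rho$. This measure has full support in $\X$ and is equivalent to $\fP_t(\phi,\cdot)$ for all $t>0$ and $\phi\in\X$. For every $\phi\in\X$ and every $\rho$-integrable Borel function $F:\X\to\R$,
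\begin{equation}\label{lln}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NF(X_n^\phi)=\int_\X F\,d\rho\qquad\text{almost surely.}
\end{equation}
\end{thm}

\begin{thm}[One force, one solution]\label{sync}
Let $z_N^\mu=e^{h_N^\mu}$ be the value at time $0$ of the solution of \eqref{she} started from $\mu\in\X$ at time $-N$, all solutions being driven by the same noise. There is $\theta<1$ such that
\[
\E\Big[\sup_{\mu,\nu\in\X}d\big([z_N^\mu],[z_N^\nu]\big)\Big]\le2\theta^N\qquad\text{for all }N\ge1.
\]
Moreover, for $\kappa\in(0,1/2)$ and $\lambda\in(\theta,1)$, almost surely
\[
\sup_{\mu,\nu\in\X}\big\|(h_N^\mu-h_N^\mu(0))-(h_N^\nu-h_N^\nu(0))\big\|_{C^\kappa(I)}=O(\lambda^N).
\]
\end{thm}

\begin{thm}[Uniform exponential mixing]\label{mix}
There is $\alpha<1$ such that $\|\fP^N(\phi,\cdot)-\rho\|_{TV}\le2\alpha^N$ for all $\phi\in\X$ and $N\ge1$.
\end{thm}

The idea behind Theorems \ref{main} and \ref{mix} is the following. Let $z^f,z^g$ solve \eqref{she} with the same noise and with positive continuous initial data $f,g$. The field
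\[
v_t=(1-t/T)\,z^f_t+(t/T)\,z_t^g
\]
starts at $f$ and ends at $z_T^g$. By linearity it satisfies
\[
\partial_tv=\partial_x^2v+v\,(\xi+u),\qquad u=\frac{z^g-z^f}{Tv}.
\]
Since the equation preserves order, the adapted field $u$ is bounded by a \emph{deterministic} constant, which is small when $f$ is close to $g$. By Girsanov's theorem, $z_T^f$ and $z_T^g$ have equivalent laws, and these laws are close in total variation when $f$ is close to $g$.

This one step replaces three parts of the proof in \cite{Par22}: the appeal to \cite{KM22}, the support theorem based on the continuum polymer measure, and the abstract criteria for a spectral gap. Beyond standard estimates it needs only that the Green's function of \eqref{she} is strictly positive. In \cite[Proposition 2.4]{Par22} this comes from negative moments, obtained by Gaussian isoperimetry. We use Kolmogorov's zero-one law instead. We neither need nor reprove those negative moments or the abstract criteria \cite[Theorem 1.4]{Par22}. Our only inputs are classical facts about the deterministic Robin heat kernel and textbook probability.

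Most of the ideas have precedents. Trading a change of initial condition for a shift of the noise underlies the Bismut--Elworthy--Li formula \cite{EL94}, coupling by change of measure \cite{ATW06}, and \cite{HM18,KM22}. The field $v$ is a finite-difference form of the Bismut--Elworthy--Li control. We have not found this explicit shift, with its deterministic bound, in the literature on KPZ. Strict positivity for the SHE goes back to Mueller \cite{Mue91}. The zero-one argument for it is familiar from multiplicative chaos and directed polymers \cite{Kah85,Bol89,MSZ16}, and is applied to a fractional SHE in \cite{LSWZ26}. Martingale approximations like ours appear in \cite{QRV22} and in the proof of \cite[Proposition 2.4]{Par22}. Theorem \ref{sync} rests on a variant of Birkhoff's contraction principle \cite{Bir57}, which Rosati \cite{Ros22} applied to KPZ on the torus. Related arguments are in \cite{Sin91,GK24}.

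\medskip
\noindent\textbf{Outline:} Section \ref{s2} constructs the Green's function and proves that it is positive. Section \ref{s3} proves Theorems \ref{main} and \ref{mix}. Section \ref{s4} proves Theorem \ref{sync}, using only Section \ref{s2}.

\section{The Green's function of the Robin SHE and the Markov semigroup on $\X$}\label{s2}

We write $C_+(I)$ and $C_+(I^2)$ for the strictly positive continuous functions, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. Kernels act and compose by
\[
K\mu(x)=\int_IK(x,y)\mu(dy),\qquad KL(x,y)=\int_IK(x,a)L(a,y)\,da .
\]
Constants $C$ may depend on $A,B$, on a time horizon $T$, and on fixed exponents.

Let $p_t(x,y)$ be the heat kernel of $\partial_x^2$ with the boundary conditions in \eqref{she}. We use the following classical facts.
\begin{enumerate}
\item The kernel is continuous, symmetric and strictly positive, and it defines a strongly continuous semigroup on $C(I)$. For $0<t\le T$,
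\begin{equation}\label{heat}
\int_Ip_t(x,y)\,dy\le C,\qquad p_t(x,y)\le Ct^{-1/2},\qquad|\partial_xp_t(x,y)|\le Ct^{-1}.
\end{equation}
The last two bounds follow from the eigenfunction expansion: the $n$th eigenvalue of $-\partial_x^2$ is $\pi^2n^2+O(1)$, and the normalized eigenfunction and its derivative are $O(1)$ and $O(n+1)$ \cite[Chapter 1]{LS91}.
\item For each $t,x,y$ there is a positive measure $Q_t^{x,y}$ of mass $p_t(x,y)$ on continuous paths $W:[0,t]\to I$ with the following property. For $0<r_1<\dots<r_k<t$, the vector $(W_{r_1},\dots,W_{r_k})$ has density
\begin{equation}\label{pi}
\pi_k^{x,y}(r,a)=\prod_{j=0}^kp_{r_{j+1}-r_j}(a_{j+1},a_j),\qquad(r_0,a_0)=(0,y),\quad(r_{k+1},a_{k+1})=(t,x).
\end{equation}
This is the Feynman--Kac formula for Robin conditions \cite{Pap90}. The measure is that of a reflected Brownian bridge, weighted by an exponential of its boundary local times.
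\end{enumerate}

Suppose that $\xi$ is a white noise with respect to some filtration, and let $\mu$ be a finite measure on $I$. A \emph{mild solution} started from $\mu$ is a predictable field $z_t(x)$ such that $\int_0^T\!\int_I\E[z_t(x)^2]\,dx\,dt<\infty$ for all $T$ and, for each $t>0$ and $x\in I$, almost surely
\begin{equation}\label{mild}
z_t(x)=p_t\mu(x)+\int_0^t\!\!\int_Ip_{t-s}(x,a)z_s(a)\,\xi(ds\,da).
\end{equation}
The integrand is required to be square integrable.

Let $J_k$ be the $k$-fold iterated It\^o integral over $0<r_1<\dots<r_k<t$. The $J_k$ are isometries with orthogonal ranges, and they satisfy \cite{Jan97}
\begin{equation}\label{chaos}
\|J_k(\pi)\|_q\le(q-1)^{k/2}\|\pi\|_{L^2}\quad(q\ge2),\qquad \mathcal E(g):=e^{\xi(g)-\frac12\|g\|_{L^2}^2}=\sum_{k\ge0}J_k(g^{\otimes k}).
\end{equation}
Picard iteration of \eqref{mild} leads to the Green's function
\[
Z_{0,t}(x,y)=\sum_{k\ge0}J_k(\pi_k^{x,y}).
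\]
We define $Z_{s,t}$ in the same way from the noise on $[s,t]$. Thus the law of $Z_{s,t}$ depends only on $t-s$, and kernels over non-overlapping time intervals are independent. The next proposition is standard (compare \cite{Wal86,AKQ14,Par22}), and we include its proof for completeness.

\begin{prop}[Basic properties]\label{basic}
For fixed $s<t$, the kernel $Z_{s,t}$ has a version that lies in $C^\kappa(I^2)$ for all $\kappa<1/2$. Furthermore:
\begin{enumerate}
\item[(i)] $z_t^\mu=Z_{0,t}\mu$ is the unique mild solution started from $\mu$. For $q\ge2$ and $t\le T$,
\begin{equation}\label{mom}
\|z_t^\mu(x)\|_q^2\le C\mu(I)\,t^{-1/2}p_t\mu(x).
\end{equation}
\item[(ii)] For $s<t<t'$, almost surely $Z_{s,t'}=Z_{t,t'}Z_{s,t}$.
\item[(iii)] For $\varphi\in C(I)$, we have $\int\varphi z_t^\mu\,dx\to\int\varphi\,d\mu$ in $L^2(\PP)$ as $t\downarrow0$.
\end{enumerate}
\end{prop}

\begin{proof}
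Take $s=0$. Apply $p_r^2\le Cr^{-1/2}p_r$ to each factor of \eqref{pi}. Integrate in space using the semigroup property, and in time using Dirichlet's integral. This gives
\begin{equation}\label{l2}
\|\pi_k^{x,y}\|_{L^2}^2\le\frac{C^{k+1}t^{(k-1)/2}}{\Gamma(\frac{k+1}2)}\,p_t(x,y).
\end{equation}
For $\gamma\in(0,1)$, interpolating between the last two bounds in \eqref{heat} gives
\[
|p_r(x,a)-p_r(x',a)|^2\le C|x-x'|^\gamma r^{-(1+\gamma)/2}\big(p_r(x,a)+p_r(x',a)\big).
\]
Using this for the factor $j=k$, the same computation yields
\[
\|\pi_k^{x,y}-\pi_k^{x',y}\|_{L^2}^2\le\frac{C^{k+1}t^{(k-1-\gamma)/2}}{\Gamma(\frac{k+1-\gamma}2)}\,|x-x'|^\gamma\big(p_t(x,y)+p_t(x',y)\big),
\]
and likewise for increments in $y$. Summing over $k$ with \eqref{chaos}, we obtain
\[
\|Z_{0,t}(x,y)\|_q\le Ct^{-1/4}p_t(x,y)^{1/2},\qquad\|Z_{0,t}(x,y)-Z_{0,t}(x',y')\|_q\le C_t\big(|x-x'|+|y-y'|\big)^{\gamma/2}.
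\]
The second bound and Kolmogorov's continuity criterion give the H\"older version.

(i) The first bound gives \eqref{mom}, by the Minkowski and Cauchy--Schwarz inequalities. Each term of the series for $Z_{0,t}\mu$ is the stochastic convolution of the preceding one, and \eqref{l2} allows us to sum. So $z^\mu$, taken in a predictable version, is a mild solution. If $w$ is the difference of two mild solutions, then $b(t)=\int_I\E[w_t(x)^2]dx$ is integrable and satisfies $b(t)\le C\int_0^t(t-s)^{-1/2}b(s)\,ds$. Iterating once and applying Gr\"onwall's lemma gives $b=0$. By \eqref{mild}, $w_t(x)=0$ almost surely for each $(t,x)$.

(ii) Split the $k$th integral in $Z_{s,t'}(x,y)$ according to the number $j$ of times $r_i$ that precede $t$. Apply the semigroup property at time $t$ to the heat kernel that straddles $t$. The resulting piece is the composition of the $(k-j)$th term of $Z_{t,t'}$ with the $j$th term of $Z_{s,t}$. Now sum over $j$ and $k$ using \eqref{l2} and independence, and use continuity in $(x,y)$.

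(iii) By \eqref{mild}, $\int\varphi z_t^\mu\,dx$ has mean $\int p_t\varphi\,d\mu$ and variance at most $C\|\varphi\|_\infty^2\int_0^t\!\int_I\E[z_s^\mu(a)^2]\,da\,ds$. The mean tends to $\int\varphi\,d\mu$ and the variance tends to zero.
\end{proof}

\begin{prop}[Strict positivity]\label{pos}
For fixed $s<t$, almost surely $Z_{s,t}\in C_+(I^2)$.
\end{prop}

\begin{proof}
Take $s=0$ and write $Z=Z_{0,t}$. Choose an orthonormal basis $(e_i)$ of $L^2([0,t]\times I)$ consisting of continuous functions. The variables $\xi_i=\xi(e_i)$ are independent standard Gaussians. Each path functional $m_i(W)=\int_0^te_i(r,W_r)\,dr$ is bounded. Set
\[
Z^n(x,y)=\int\exp\Big(\sum_{i\le n}\big(\xi_im_i-\tfrac12m_i^2\big)\Big)\,dQ_t^{x,y}.
\]
For $g=\sum_{i\le n}c_ie_i$, formulas \eqref{pi} and \eqref{chaos} give
\[
\E[Z(x,y)\mathcal E(g)]=\sum_{k\ge0}\frac1{k!}\int\Big(\int_0^tg(r,W_r)\,dr\Big)^kdQ_t^{x,y}=\int e^{\sum_{i\le n}c_im_i}\,dQ_t^{x,y}=\E[Z^n(x,y)\mathcal E(g)].
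\]
These variables $\mathcal E(g)$ span a dense subspace of $L^2(\sigma(\xi_1,\dots,\xi_n))$. Hence $Z^n(x,y)=\E[Z(x,y)\mid\xi_1,\dots,\xi_n]$, and $Z^n(x,y)\to Z(x,y)$ almost surely for each $(x,y)$.

Let $U\subset I^2$ be nonempty and relatively open. By continuity of $Z$, the event $\{\inf_UZ>0\}$ agrees almost surely with
\[
\Big\{\inf_{(x,y)\in U\cap\mathbb Q^2}\ \liminf_{n\to\infty}Z^n(x,y)>0\Big\}.
\]
Since the $m_i$ are bounded, changing finitely many $\xi_i$ multiplies $Z^n(x,y)$ by a factor that is bounded away from $0$ and $\infty$, uniformly in $n,x,y$. So the displayed event is a tail event, and it has probability $0$ or $1$.

For each $(x,y)$ we have $\E[Z(x,y)]=p_t(x,y)>0$, and therefore $\PP(Z(x,y)>0)>0$. By continuity, some neighborhood $U$ of $(x,y)$ has $\PP(\inf_UZ>0)>0$, and this probability must then be $1$. Finitely many such neighborhoods cover $I^2$.
\end{proof}

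\begin{cor}[The semigroup]\label{semi}
For fixed $t>0$, almost surely $\phi\mapsto X_t^\phi=[Z_{0,t}\phi]$ is a continuous map from $\X$ to $C_+(I)$ with the uniform norm. The process $X^\phi$ is Markov, with transition semigroup $(\fP_t)$ defined on all of $\X$. As $t\downarrow0$, $X_t^\phi\to\phi$ in probability in $\X$.
\end{cor}

\begin{proof}
If $K\in C_+(I^2)$ and $\phi_n\to\phi$ weakly, then $K\phi_n\to K\phi$ pointwise. By equicontinuity the convergence is uniform. Also $K\phi\ge\min K>0$. This proves the first claim. The second follows from $X_{s+t}^\phi=[Z_{s,s+t}X_s^\phi]$ and independence, and the third from Proposition \ref{basic}(iii).
\end{proof}

\section{An interpolation argument and proof of Theorems \ref{main} and \ref{mix}}\label{s3}

We recall Girsanov's theorem for white noise \cite[Section 10.2]{DPZ14}. Let $u$ be a bounded predictable field on $[0,T]\times I$, and put
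\begin{equation}\label{gir}
R=\exp\Big(-\int_0^T\!\!\int_Iu\,\xi(dt\,dx)-\frac12\int_0^T\!\!\int_Iu^2\,dx\,dt\Big),\qquad d\tilde\PP=R\,d\PP .
\end{equation}
Then $R$ has all moments, and $\tilde\PP$ is a probability measure equivalent to $\PP$. Under $\tilde\PP$, the field $\tilde\xi=\xi+u$ is a white noise on $[0,T]\times I$ for the same filtration. A stochastic integral against $\tilde\xi$ is the integral against $\xi$ plus the integral against $u\,dt\,dx$.

For $f,g\in C_+(I)$ define
\[
\eps(f,g)=\max_{x\in I}\frac{|f(x)-g(x)|}{\min(f(x),g(x))}.
\]

\begin{lem}[Interpolation]\label{key}
Let $f,g\in C_+(I)$ and $T>0$. The laws of $z_T^f$ and $z_T^g$ on $C(I)$ are equivalent, and their total variation distance is at most $\eps(f,g)/\sqrt T$.
\end{lem}

\begin{proof}
Write $\eps=\eps(f,g)$, $w=z^g-z^f$, and $v_t=z_t^f+(t/T)w_t$ for $t\le T$. We have $f\le(1+\eps)g$ and $g\le(1+\eps)f$. By Proposition \ref{pos} the same inequalities hold for $z_t^f$ and $z_t^g$, and both are positive. Since $v_t$ is a convex combination of them,
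\[
|w|\le\eps\min(z^f,z^g)\le\eps v\quad\text{and}\quad v>0\qquad\text{for almost every }(t,x,\omega).
\]
Let $u=w/(Tv)$ where $v>0$ and $|w|\le\eps v$, and let $u=0$ elsewhere. Then $u$ is predictable and $|u|\le\eps/T$.

Next we find the equation for $v$. By \eqref{mild} and the semigroup property, for $0<r<t$,
\[
w_t(x)=p_{t-r}w_r(x)+\int_r^t\!\!\int_Ip_{t-s}(x,a)w_s(a)\,\xi(ds\,da).
\]
Integrating over $r\in(0,t)$ with the stochastic Fubini theorem gives
\[
t\,w_t(x)=\int_0^tp_{t-s}w_s(x)\,ds+\int_0^t\!\!\int_Ip_{t-s}(x,a)\,s\,w_s(a)\,\xi(ds\,da).
\]
Divide by $T$, add the mild equation for $z^f$, and use $w/T=vu$. The result is
\[
v_t(x)=p_tf(x)+\int_0^t\!\!\int_Ip_{t-s}(x,a)v_s(a)\big(\xi(ds\,da)+u_s(a)\,ds\,da\big).
\]
Let $\tilde\PP$ and $\tilde\xi$ be as in \eqref{gir}. By \eqref{mom}, $\tilde\E[v_t(x)^2]\le\|R\|_2\|v_t(x)\|_4^2\le C_{f,g}\,t^{-1/2}$. Hence, under $\tilde\PP$, the field $v$ is the mild solution on $[0,T]$ started from $f$ and driven by $\tilde\xi$. But $v_T=z_T^g$. By Proposition \ref{basic}(i) and continuity in $x$,
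\[
\text{the law of $z_T^g$ under $\tilde\PP$ equals the law of $z_T^f$ under $\PP$.}
\]
Since $\tilde\PP$ and $\PP$ are equivalent, the first claim follows. The second follows from Pinsker's inequality:
\[
\|\PP-\tilde\PP\|_{TV}^2\le2\,\E[-\log R]=\E\int_0^T\!\!\int_Iu^2\,dx\,dt\le\frac{\eps^2}T.\qedhere
\]
\end{proof}

\begin{prop}[Strong Feller property and equivalence]\label{sf}
Fix $t>0$. The measures $\fP_t(\phi,\cdot)$, $\phi\in\X$, are all equivalent, and they depend continuously on $\phi$ in total variation.
\end{prop}

\begin{proof}
Write $t=s+r$ with $s,r>0$. By the Markov property, $\fP_t(\phi,\cdot)=\E[\fP_r(X_s^\phi,\cdot)]$. Almost surely $X_s^\phi\in C_+(I)$, so by Lemma \ref{key} the measure $\fP_r(X_s^\phi,\cdot)$ has the same null sets as $\fP_r([1],\cdot)$. The same is then true of $\fP_t(\phi,\cdot)$, for every $\phi$. The lemma also gives
\begin{equation}\label{tv}
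\|\fP_t(\phi,\cdot)-\fP_t(\psi,\cdot)\|_{TV}\le\E\Big[\min\big(2,\ r^{-1/2}\eps(X_s^\phi,X_s^\psi)\big)\Big].
\end{equation}
As $\psi\to\phi$ in $\X$, Corollary \ref{semi} shows that $\eps(X_s^\phi,X_s^\psi)\to0$ almost surely. We conclude by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mix}]
Corollary \ref{semi} and Proposition \ref{sf} show that $\fP_t$ is globally defined and continuous in total variation. The rest takes three steps.

\smallskip
\noindent\textit{Step 1: existence, uniqueness and mixing.} The function $(\phi,\psi)\mapsto\frac12\|\fP(\phi,\cdot)-\fP(\psi,\cdot)\|_{TV}$ is continuous on the compact space $\X^2$. It is everywhere less than $1$, because equivalent probability measures are not mutually singular. So its maximum $\alpha$ is less than $1$.

We now use Dobrushin's argument \cite{Dob56}. If $|F|\le1$, then $\fP F$ has oscillation at most $2\alpha$, so it is within $\alpha$ of a constant. Therefore, for probability measures $\eta,\eta'$ on $\X$,
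\[
\|\eta\fP-\eta'\fP\|_{TV}\le\alpha\|\eta-\eta'\|_{TV}.
\]
By Banach's fixed point theorem there is a unique invariant probability measure $\rho$, and $\|\fP^N(\phi,\cdot)-\rho\|_{TV}\le2\alpha^N$. This proves Theorem \ref{mix}.

\smallskip
\noindent\textit{Step 2: equivalence and support.} For $t>0$ the measure $\rho\fP_t$ is invariant for $\fP$, so it equals $\rho$. Thus $\rho=\int\fP_t(\psi,\cdot)\rho(d\psi)$, and by Proposition \ref{sf} it is equivalent to every $\fP_t(\phi,\cdot)$. Let $U\subset\X$ be open and let $\phi\in U$. By Corollary \ref{semi}, $\fP_t(\phi,U)>0$ for small $t$. Hence $\rho(U)>0$.

\smallskip
\noindent\textit{Step 3: the ergodic theorem.} As the only invariant probability measure, $\rho$ is ergodic. Fix $F$, and let $G$ be the Borel set of initial states for which \eqref{lln} holds. Birkhoff's ergodic theorem gives $\rho(G)=1$. By Step 2, $\fP(\phi,G)=1$ for every $\phi$. The Markov property at time $1$ now gives \eqref{lln} for every $\phi$.
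\end{proof}

\begin{rk}[H\"older spaces]
Fix $\kappa\in(0,1/2)$. Let $\mathcal Y$ be the Polish space of strictly positive probability densities in the $C^\kappa$-closure of the smooth functions. Propositions \ref{basic} and \ref{pos} show that $\fP_t(\phi,\mathcal Y)=1$, and hence $\rho(\mathcal Y)=1$. The inclusion $\mathcal Y\subset\X$ is continuous, so Borel subsets of $\mathcal Y$ are Borel in $\X$. The strong Feller property, uniqueness, the ergodic theorem and Theorem \ref{mix} therefore hold on $\mathcal Y$ as well.

Lemma \ref{key} involves no quotient by constants, and $\eps(e^h,e^{h'})=e^{\|h-h'\|_\infty}-1$. So it also gives the strong Feller property of $h$ itself on H\"older spaces, as in \cite{KM22}, with an explicit modulus of continuity in the uniform norm.
\end{rk}

\section{A contraction argument and proof of Theorem \ref{sync}}\label{s4}

For $K\in C_+(I^2)$, let $\tau(K)$ be the least number such that
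\begin{equation}\label{tau}
K(x,y)K(x',y')-K(x,y')K(x',y)\le\tau(K)\,K(x,y)K(x',y')\qquad\text{for all }x,x',y,y'\in I.
\end{equation}
By compactness, $0\le\tau(K)<1$. This quantity is an increasing function of Birkhoff's projective diameter \cite{Bir57}. Because it is bounded, we can take its expectation without any moment estimate.

\begin{lem}[Contraction]\label{con}
Let $K,L\in C_+(I^2)$ and $\mu,\nu\in\X$, and put $f=[K\mu]$ and $g=[K\nu]$. Then
\[
|f-g|\le\tau(K)\max(f,g),\qquad\|f-g\|_{L^1}\le2\tau(K),\qquad\tau(KL)\le\tau(K)\tau(L).
\]
\end{lem}

\begin{proof}
Integrate \eqref{tau} against $\mu(dy)\nu(dy')dx'$ and divide by $\int K\mu\cdot\int K\nu$. This gives $f-g\le\tau(K)f$. By symmetry $g-f\le\tau(K)g$, and the first two claims follow.

For the third, fix $x,x',y,y'$. Put $G(a,b)=K(x,a)K(x',b)$ and $H(a,b)=L(a,y)L(b,y')$, and let a star denote the exchange of $a$ and $b$. Then
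\[
KL(x,y)\,KL(x',y')=\tfrac12\iint(GH+G^*H^*),\qquad KL(x,y')\,KL(x',y)=\tfrac12\iint(GH^*+G^*H).
\]
The difference of these two quantities is $\frac12\iint(G-G^*)(H-H^*)$. By \eqref{tau}, the integrand is at most $\tau(K)\tau(L)GH$ where both factors are positive, and at most $\tau(K)\tau(L)G^*H^*$ where both are negative. Elsewhere it is nonpositive. So the difference is at most $\tau(K)\tau(L)\,KL(x,y)\,KL(x',y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sync}]
Let $\theta=\E[\tau(Z_{0,1})]$. By Proposition \ref{pos}, $\theta<1$. The kernel $Z_{-N,0}$ is a product of $N$ independent copies of $Z_{0,1}$, so Lemma \ref{con} gives $\E[\tau(Z_{-N,0})]\le\theta^N$. Since $z_N^\mu=Z_{-N,0}\mu$, the same lemma gives
\[
\sup_{\mu,\nu\in\X}d\big([z_N^\mu],[z_N^\nu]\big)\le\sup_{\mu,\nu\in\X}\big\|[z_N^\mu]-[z_N^\nu]\big\|_{L^1}\le2\tau(Z_{-N,0}).
\]
The suprema are measurable by Corollary \ref{semi}. Taking expectations proves the first claim.

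For the second, let $N\ge2$, $K=Z_{-1,0}$, $f=[Z_{-N,-1}\mu]$ and $g=[Z_{-N,-1}\nu]$. Up to an additive constant, $h_N^\mu-h_N^\nu$ equals
\[
\log Kf-\log Kg=\int_0^1\frac{K(f-g)}{K(rf+(1-r)g)}\,dr .
\]
The denominator is at least $\min K$, and its $C^\kappa$ norm is at most $\|K\|_{C^\kappa}$. The numerator has $C^\kappa$ norm at most $\|K\|_{C^\kappa}\|f-g\|_{L^1}$. Hence the supremum in the theorem is at most $C_K\,\tau(Z_{-N,-1})$, where $C_K$ is finite and depends only on $K$ and $\kappa$. Finally, $\sum_{N\ge2}\lambda^{-N}\tau(Z_{-N,-1})$ has finite expectation for $\lambda>\theta$, so it is almost surely finite.
\end{proof}

\begin{rk}[A common rate]
The constant $\theta$ also bounds the mixing rate. With $\tau=\tau(Z_{0,N})$, Lemma \ref{con} gives $\eps(X_N^\phi,X_N^\psi)\le\tau/(1-\tau)$, and $\min(2,\tau/(1-\tau))\le3\tau$. Apply \eqref{tv} with $s=N$ and $r=1$, and integrate over $\psi$ against $\rho$. This gives $\|\fP^{N+1}(\phi,\cdot)-\rho\|_{TV}\le3\theta^N$ for all $\phi\in\X$ and $N\ge1$.
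\end{rk}

\end{document}
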